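# Stiffness-Independent Unitary Integrators of Arbitrary Order for the Wegner Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savitz and Refael constructed stabilized unitary integrators of first and third order for Wegner's flow equation. We show that their third-order step can be unstable even when the off-diagonal part $J$ of the Hamiltonian is arbitrarily small. We then construct an explicit, exactly unitary step of every order $p$. It uses $O(p^3)$ matrix products and has error $O(2^{-p}\|J\|)$ whenever $h\|J\|^2$ is below an absolute constant, where $h$ is the step size. No constant depends on the diagonal, the spectrum, or the dimension. We prove a global error bound with the same independence of stiffness. Finally, for every $n\times n$ Hermitian matrix, we show that the flow can be followed to flow-time $T$, with total rotation defect $\varepsilon$, in $O(n^4\ell\log^2(n\ell/\varepsilon))$ steps, where $\ell=\log(2+T\|J_0\|^2)$. No spectral gap or genericity assumption is needed.

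## I. Introduction

The flow equations of Wegner [1] and of Głazek and Wilson [2] remove the off-diagonal elements of a Hamiltonian by a continuous change of basis. They are close relatives of Brockett's double-bracket flow [3]. A coupling decays at a rate set by the square of the energy difference it spans, so the equations are stiff. This remains a recognized obstacle to following them to the end [4].

Isospectral integrators of arbitrary classical order are known [5–7], and Magnus methods are widely used in nuclear physics [8]. Classical order, however, describes steps that resolve the fastest decay. Savitz and Refael [9] addressed stiffness and unitarity together, by building the decay of each two-state subsystem into the generator. They reached third order, without an error bound uniform in the stiffness. Later rigorous work includes Gluza's convergent discretization [10] and the analysis of a Cayley iteration by Li and Feng [11]. The latter requires steps shorter than the inverse square of the spectral width, and its convergence time depends on the gap and on the initial basis. Thomson and Eisert [12] handle degeneracies by inserting "scrambling" transformations, which need not be small.

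We improve on these results in three ways.

1. We give a unitary step of every order whose admissible length and error depend only on the off-diagonal part of the Hamiltonian (Theorem 1).
2. We show that this step follows the exact flow to any accuracy in $O(S+\ell)$ steps, where $S=\int_0^T\|J\|^2d\tau$ (Theorem 2).
3. We show that arbitrarily small extra rotations make the step count nearly logarithmic in $T$ for every initial matrix (Theorem 3).

To our knowledge, no bounds of these kinds were previously available for a unitary integrator of this flow.

Section II fixes notation, and section III describes the obstacles. Section IV constructs the step, section V controls the accumulated error, and section VI treats the unstable fixed points. All results are proved in exact arithmetic with elementary functions. We report no numerical experiments.

## II. Formalism

### A. Notation

Let $H$ be an $n\times n$ Hermitian matrix, $n\ge2$. The diagonal and off-diagonal parts of a matrix $X$ are $X_d$ and $X_o$. We set $D=H_d$, $J=H_o$, and $\Delta_{ab}=D_a-D_b$.

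The operator norm is $\|X\|$. The Frobenius norm is $|X|$, with inner product $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}X^\dagger Y$. Note that $\|X_d\|\le\|X\|$ and $\|X_o\|\le2\|X\|$. The letter $C$ denotes absolute constants, which may change from line to line.

### B. The Flow Equations

The Wegner flow is
$$
\dot H=[\eta,H],\qquad \dot U=\eta U,\qquad \eta=[D,H]=[H,J], \tag{1}
$$
with $H(0)=H_0$ and $U(0)=1$. It satisfies $H=UH_0U^\dagger$ and
$$
\frac{d}{d\tau}|J|^2=-2|\eta|^2=-2\sum_{a,b}\Delta_{ab}^2|J_{ab}|^2. \tag{2}
$$
It is invariant under the rescaling $H\to\lambda H$, $\tau\to\tau/\lambda^2$. For a final time $T$, we define
$$
S(T)=\int_0^T\|J(\tau)\|^2d\tau,\qquad \ell=\log\left(2+T\|J_0\|^2\right).
$$

### C. Pseudo-Trajectories

A *pseudo-trajectory* $(\hat H,\hat U)$ starts from $(H_0,1)$ and obeys (1), except at finitely many times where it jumps by a unitary:
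$$
\hat U\to G_k\hat U,\qquad \hat H\to G_k\hat HG_k^\dagger .
$$
Its *defect* is $\sum_k|G_k-1|$. The output of a unitary integrator lies on a pseudo-trajectory whose jumps are the local errors.

## III. Obstacles to Long Steps

### A. Stiffness

Near a diagonal matrix, an explicit Runge–Kutta or Taylor step multiplies $J_{ab}$ by a polynomial in $h\Delta_{ab}^2$. A fixed method of this kind therefore needs on the order of $T\max\Delta_{ab}^2$ steps.

The third-order method of Ref. [9] instead forms, entry by entry and with $k=\Delta_{ab}^2+4J_{ab}^2$,
$$
\Theta=\int_0^h\left(q_0+q_1\tau+\tfrac12q_2\tau^2\right)e^{-k\tau}d\tau,
$$
$$
q_0=\eta,\qquad q_1=k\eta+\dot\eta,\qquad q_2=k^2\eta+2k\dot\eta+\ddot\eta-\tfrac12[\eta,\dot\eta].
$$
It then conjugates $H$ by the $(2,2)$ Padé approximant of $e^\Theta$. This does not damp the fast transients that a third state feeds into a slow pair.

To see the effect, take $h=1$ and
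$$
H=\begin{pmatrix}0&0&j\\0&1&j\\j&j&\Lambda\end{pmatrix},\qquad j=b\Lambda^{-3/2},
$$
with $b$ fixed and $\Lambda\to\infty$. The entries of (1) are
$$
\dot D_a=2\sum_c\Delta_{ac}J_{ac}^2,\qquad
\dot J_{ab}=-\Delta_{ab}^2J_{ab}+\sum_{c\ne a,b}(D_a+D_b-2D_c)J_{ac}J_{cb}.
$$
They give $\eta_{12}=0$, $\dot\eta_{12}\to0$, and
$$
\ddot\eta_{12}=(1-2\Lambda)\left[\Lambda^2+(\Lambda-1)^2\right]j^2+o(1)\to-4b^2,
$$
$$
[\eta,\dot\eta]_{12}=\Lambda(\Lambda-1)(1-2\Lambda)j^2+o(1)\to-2b^2 .
$$
Hence $\Theta_{12}\to-\frac32b^2\int_0^1\tau^2e^{-\tau}d\tau$. For the other two pairs, $k\sim\Lambda^2$ and $q_i=O(\Lambda^{2i+1}j)$, so $\Theta_{13}$ and $\Theta_{23}$ are $O(\Lambda^{-5/2})$.

Up to $O(\Lambda^{-5/2})$, the step is thus a rotation of the first two axes. Choose $b$ so that its limiting angle has magnitude $\pi/4$. The new value of $|J_{12}|$ then tends to $1/2$, although the initial $|J|$ tends to zero and the exact flow decreases it. A step size controller may reject this step, but no condition on $h\|J\|^2$ alone makes the step safe.

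### B. Unitarity

An error $\epsilon$ in $U$ can cause an error of order $\epsilon\|D\|$ in $UHU^\dagger$. A unitary approximation to $U$ that is accurate only in norm can therefore bring the stiffness back. We must control $[D,U]$ as well.

### C. Unstable Fixed Points

For two states with diagonal entries $\pm x$ and coupling $j$, equation (1) gives $\dot x=4j^2x$, so
$$
x(\tau)=x(0)\,e^{4S(\tau)}. \tag{3}
$$
If $x(0)$ is tiny, the coupling stays large for an arbitrarily long time. Steps of length proportional to $\|J\|^{-2}$ then fail to grow.

## IV. A Unitary Integrator of Arbitrary Order

### A. Introduction

The step has two parts. The first predicts $H$ and $U$ by an exponential integrator [13]. It uses de la Vallée Poussin means on a geometric mesh, a discretization used by Li, Lin, Ma, and Rao for equations with rough data [14]. The second part turns the prediction into an exact unitary without amplifying its error.

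Fix $p\ge1$, put $c_0=10^{-3}$, and assume
$$
h\|J\|^2\le c_0^2. \tag{4}
$$
In this section, $D$ and $J$ without arguments refer to the start of the step. We rescale so that $h=1$ and write $\alpha=\|J\|\le c_0$.

### B. Integrator Step

Let $\delta X=[D,X]$. Functions of $\delta$ act entrywise, since $(\delta X)_{ab}=\Delta_{ab}X_{ab}$. With $V=H(\tau)-D$ and $W=U(\tau)-1$, we have $\eta=\delta V+[V_d,V]$, and (1) becomes
$$
\dot V=-\delta^2V+f_1,\qquad \dot W=f_2,
$$
$$
f_1=[\delta V,V+V_d]+[[V_d,V],V],\qquad f_2=\eta\,(1+W).
$$
For $y=(V,W)$ and $f=(f_1,f_2)$, this reads $y=y_0+Kf(y)$, where
$$
y_0(\tau)=\left(e^{-\tau\delta^2}J,\,0\right),\qquad
Kf(\tau)=\int_0^\tau\left(e^{-(\tau-s)\delta^2}f_1(s),\,f_2(s)\right)ds .
$$

Divide $[0,1]$ into an initial panel $[0,16^{-p}]$ and $4p$ panels of the form $[t,2t]$. Map each panel affinely to $[-1,1]$, and replace a function $g$ on it by the polynomial
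$$
Pg(\cos\phi)=\frac1{2p}\sum_{i=1}^{2p}g(\cos\phi_i)\left[1+2\sum_{k=1}^{2p-1}\min\left(1,2-\frac kp\right)\cos k\phi_i\cos k\phi\right],
$$
where $\phi_i=(2i-1)\pi/(4p)$.

This is discrete convolution, over the $4p$ equally spaced angles $\pm\phi_i$, with $2\Phi_{2p}-\Phi_p$. Here $\Phi_m$ is the Fejér kernel of degree $m-1$, which is nonnegative and has discrete mean one. It follows that $\|Pg\|$ is at most three times the largest sampled norm. Discrete orthogonality shows that $P$ reproduces polynomials of degree at most $p$.

The step consists of three operations.

1. **Predict.** Iterate $y_{m+1}=y_0+KPf(y_m)$ for $m=0,\dots,p-1$. Write $y_p(1)=(V',U'-1)$.
2. **Filter.** Form
$$
Z=(1+\delta^2)^{-1}\left[U'+\delta(U'J-V'U')\right]. \tag{5}
$$
3. **Rotate.** Let $\Omega$ be the anti-Hermitian part of $(Z-1)(Z+1)^{-1}$, and set
$$
\hat U=(1+\Omega)(1-\Omega)^{-1},\qquad \hat H=\hat UH\hat U^\dagger . \tag{6}
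$$

Each iteration evaluates $f$ at $2p(4p+1)$ nodes. Since $f_1=[\delta V,V_d]+[\eta,V]$, each evaluation takes three dense matrix products. The integrals in $KP$ are entrywise integrals of exponentials times polynomials. They are evaluated in closed form and carried from panel to panel.

The whole step uses $O(p^3)$ matrix products, two inversions, and $O(p^4n^2)$ further scalar operations.

### C. Stability of the Prediction

The map $e^{is\delta}X=e^{isD}Xe^{-isD}$ is an isometry. If a function of $\delta$ is the Fourier transform of an integrable kernel, its norm is therefore at most the $L^1$ norm of that kernel. Applying this to $(4\pi\tau)^{-1/2}e^{-s^2/4\tau}$ and its derivative gives, for $|\arg\tau|=\varphi<\pi/2$,
$$
\|e^{-\tau\delta^2}\|\le(\cos\varphi)^{-1/2},\qquad
\|\delta e^{-\tau\delta^2}\|\le\frac1{\cos\varphi\,\sqrt{\pi|\tau|}} . \tag{7}
$$
Neither bound involves $D$ or $n$.

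**Lemma 1.** *The exact solution and all iterates satisfy $\|V\|\le2\alpha$ and $\|W\|\le61\alpha$ on $[0,1]$. Moreover,*
$$
\|V'-V(1)\|+\|U'-U(1)\|\le C2^{-p}\alpha .
$$

*Proof.* Put $\theta=1/300$ and define
$$
\|y\|_{\rm sol}=\sup_\tau\max\left\{\|V\|,\ |\tau|^{1/2}\|\delta V\|,\ \theta\|W\|\right\},
$$
$$
\|f\|_{\rm src}=\sup_\tau|\tau|^{1/2}\max\left\{\|f_1\|,\ \theta\|f_2\|\right\}.
$$
The suprema run over $(0,1]$ or over the sector $\Sigma=\{0<|\tau|<2,\ |\arg\tau|<\pi/4\}$.

On the ball $\|y\|_{\rm sol}\le\theta$, the two terms of $f_1$ have Lipschitz constants at most $8\theta$ and $18\theta^2$ in these norms. That of $f_2$ is at most $4\theta$. Thus $f$ is $9\theta$-Lipschitz there, and $f(0)=0$. Note that $2\alpha\le\theta$.

*Analyticity.* On $\Sigma$, integration along rays and (7) give $\|y_0\|_{\rm sol}\le1.2\alpha$ and $\|Kf\|_{\rm sol}\le4\|f\|_{\rm src}$. The function $f$ is polynomial in the entries of $y$. Hence $y\mapsto y_0+Kf(y)$ is a contraction of the ball of radius $2\alpha$ in the space of holomorphic functions on $\Sigma$. Its fixed point extends the exact solution, and
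$$
M:=\|f(y)\|_{{\rm src},\Sigma}\le18\theta\alpha .
$$

*Discrete contraction.* Now work on $(0,1]$. If $f$ is supported in $(0,t]$, then
$$
\|Kf\|_{\rm sol}\le2\sqrt t\,\|f\|_{\rm src}. \tag{8}
$$
For the $\delta V$ component, this uses $\int_0^{\min(t,\tau)}[s(\tau-s)]^{-1/2}ds\le\pi\sqrt{t/\tau}$.

On the dyadic panels, $P$ increases $\|\cdot\|_{\rm src}$ by a factor of at most $3\sqrt2$. On the initial panel, the smallest node is at least $16^{-p}/(4p)^2$, so the factor is at most $12p$. By (8),
$$
\|KPf\|_{\rm sol}\le\left(6\sqrt2+24p\,4^{-p}\right)\|f\|_{\rm src}\le15\|f\|_{\rm src}. \tag{9}
$$
The iteration therefore has Lipschitz constant $135\theta<1/2$. Since $\|y_0\|_{\rm sol}\le\alpha$ on the real interval, the iterates stay in the ball of radius $2\alpha$.

In that ball, $\sqrt\tau\|f_2\|\le4.04\alpha$. Applying (8) and (9) to the second component alone gives $\|W\|\le61\alpha$.

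*Consistency.* For a panel $[t,2t]$, the disc of radius $t$ about $3t/2$ lies in $\Sigma$. On this disc, $\max\{\|f_1\|,\theta\|f_2\|\}\le M\sqrt{2/t}$. By Cauchy's estimate, the Taylor polynomial of degree $p$ approximates $f(y)$ on the panel to within $2^{-p}M\sqrt{2/t}$.

Because $P$ reproduces that polynomial and $\|1-P\|\le4$, the weighted error on the panel is at most $8\cdot2^{-p}M$. Including the initial panel, (8) gives
$$
\|K(1-P)f(y)\|_{\rm sol}\le\left[16\cdot2^{-p}+2(1+12p)4^{-p}\right]M\le2\cdot2^{-p}\alpha .
$$
The errors $e_m=\|y_m-y\|_{\rm sol}$ thus obey $e_0\le\alpha$ and $e_{m+1}\le e_m/2+2\cdot2^{-p}\alpha$. Therefore $e_p\le5\cdot2^{-p}\alpha$. ∎

### D. Restoring Unitarity

The exact endpoint values satisfy $U(D+J)=(D+V)U$, that is,
$$
\delta U=UJ-VU. \tag{10}
$$
The right side does not contain $D$. The filter (5) uses this identity to recover the entries of $U$ that span large energy differences.

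**Lemma 2.** *Equations (5) and (6) define a unitary $\hat U$, and*
$$
\|\hat U-U(1)\|+\|\hat H-H(1)\|\le C\left(\|U'-U(1)\|+\|V'-V(1)\|\right).
$$

*Proof.* The norm $\|X\|_*=\|X\|+\|\delta X\|$ is submultiplicative and invariant under taking adjoints. The kernel of $(1+\delta^2)^{-1}$ is $\frac12e^{-|s|}$. Hence $(1+\delta^2)^{-1}$ and $\delta(1+\delta^2)^{-1}$ have norm at most one, and $\delta^2(1+\delta^2)^{-1}$ has norm at most two. It follows that
$$
\|(1+\delta^2)^{-1}(X+\delta Y)\|_*\le2\|X\|+3\|Y\| .
$$
By (10), the filter returns $U$ when given exact data. Therefore
$$
\|Z-U\|_*\le C\left(\|U'-U\|+\|V'-V\|\right).
$$
By Lemma 1, both $\|Z-1\|_*$ and $\|U-1\|_*$ are at most $140\alpha<1/2$.

On the ball $\|Z-1\|_*\le1/2$, Neumann series give
$$
\|(Z+1)^{-1}\|_*\le\tfrac23,\qquad \|\Omega\|_*\le\tfrac13,\qquad \|(1-\Omega)^{-1}\|_*\le\tfrac32 .
$$
By the resolvent identity, $Z\mapsto\hat U$ is $4$-Lipschitz in $\|\cdot\|_*$ on this ball. It takes unitary values and fixes unitaries. Thus $\|\hat U-U\|_*\le4\|Z-U\|_*$.

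Finally, $\hat H-D=(\hat UJ-\delta\hat U)\hat U^\dagger$, and the same formula holds for the exact solution. Subtracting the two completes the proof. ∎

### E. Results

**Theorem 1.** *Let $H$ be any Hermitian matrix, let $p\ge1$, and let $h$ satisfy (4). The step is exactly unitary and obeys*
$$
\|\hat U-U(h)\|\le C2^{-p}\sqrt h\,\|J\|,\qquad \|\hat H-H(h)\|\le C2^{-p}\|J\| .
$$
*It has classical order at least $p$. The exact flow satisfies $\|J(\tau)\|\le4\|J\|$ for $0\le\tau\le h$.*

*Proof.* The inequalities follow from Lemmas 1 and 2 after undoing the rescaling.

For the classical order, fix $H$ and let $h\to0$ in the original units. In the supremum norm, $K=O(h)$, $y-y_0=O(h)$, and $(1-P)f(y)=O(h^{p+1})$. Each iteration gains a factor of $h$, so $y_p-y=O(h^{p+1})$.

The filter now reads $Z=(1+h\delta^2)^{-1}[U'+h\delta(U'J-V'U')]$. Together with (6), it is uniformly Lipschitz as $h\to0$ and is exact on exact data. The local error is therefore $O(h^{p+1})$. ∎

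In the example of section III A, the error of this step tends to zero as $\Lambda\to\infty$.

## V. Adaptive Step Sizes

### A. The Separation of Two Flows

Let $H$ and $\tilde H=QHQ^\dagger$ both solve (1), with $Q$ unitary and $\dot Q=\tilde\eta Q-Q\eta$. From now on, $D$ and $J$ are again time dependent. Define
$$
A=Q-1,\qquad X=\tilde H-H,\qquad \xi=\tilde\eta-\eta,
$$
$$
R=\tilde JA-AJ=[J,A]+X_oA .
$$
The relation $\tilde HQ=QH$ and its diagonal entries give
$$
[A,H]=XQ,\qquad X_{aa}Q_{aa}=-R_{aa}. \tag{11}
$$
The same relation gives $[\tilde H,Q]=-QX$ and $[H,Q]=-XQ$. Consequently,
$$
\operatorname{tr}\xi Q=-\operatorname{tr}X(\tilde DQ-QD)=\operatorname{tr}X(\tilde JQ-QJ)=\operatorname{tr}X(X_o+R).
$$
Since $|A|^2=2n-2\operatorname{Re}\operatorname{tr}Q$, we obtain the exact identity
$$
\frac12\frac d{d\tau}|A|^2=\langle\xi,A\rangle=-|X_o|^2-\langle X,R\rangle . \tag{12}
$$

Suppose that $|A|\le1/4$. Then $|X_d|\le\frac43|R_d|$ by (11), so the right side of (12) is at most $-\frac34|X_o|^2+\frac43|R|^2$. Also $|R|^2\le8\|J\|^2|A|^2+\frac18|X_o|^2$. Hence
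$$
\frac d{d\tau}|A|^2+|X_o|^2\le22\|J\|^2|A|^2 . \tag{13}
$$

**Lemma 3.** *Let $S=S(T)$ refer to the exact flow. If a pseudo-trajectory on $[0,T]$ has defect at most $\varepsilon e^{-11S}$, with $\varepsilon<1/4$, then*
$$
\sup_{[0,T]}|\hat U-U|\le\varepsilon,\qquad \int_0^T|\hat J-J|^2d\tau\le(22S+2)\varepsilon^2 .
$$

*Proof.* Take $Q=\hat UU^\dagger$, so that $|A|=|\hat U-U|$. A jump raises $|A|$ by at most $|G_k-1|$. Grönwall's inequality applied to (13) then gives $|A|\le\varepsilon$, so $|A|$ never reaches $1/4$. Integrating (13) gives the second bound, because the jumps of $|A|^2$ total at most $2\varepsilon^2$. ∎

Exponential dependence on $S$ cannot be avoided. By (3), the isospectral two-state matrices with initial values $\pm x(0)$ separate like $e^{4S}$.

### B. Results

Let $j_k$ be the operator norm of the off-diagonal part at the start of step $k$. Choose $h_k$ with
$$
c_0^2/4\le h_kj_k^2\le c_0^2, \tag{14}
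$$
shorten the last step to end at $T$, and stop if $j_k=0$.

This requires $j_k$ only to within a factor of two. Such an estimate is $(\operatorname{tr}J^m)^{1/m}$, with $m$ a power of two exceeding $\log_2n$, computed by repeated squaring.

**Theorem 2.** *Let $0<\varepsilon<1/4$ and $S=S(T)$. If $p\ge C\,(S+\log(n\ell/\varepsilon))$, the integrator with rule (14) reaches $T$ in at most $C(S+\ell)$ steps. After every step, $|\hat U-U|\le\varepsilon$ and $\hat H$ is exactly isospectral to $H_0$.*

*Proof.* Let $N=\lceil C'(S+\ell)\rceil$, with $C'$ a large absolute constant. Consider the first $N$ steps, or all steps if there are fewer. By Theorem 1, their defect is at most $CN\sqrt n\,2^{-p}\le\varepsilon e^{-11S}$. Lemma 3 then gives the stated accuracy on these steps, as well as
$$
\int\|\hat J\|^2d\tau\le C(S+1).
$$

For $p$ above an absolute constant, Theorem 1 gives $j_{k+1}\le5j_k$. Call an unshortened step *slow* if $j_{k+1}>j_k/5$. At the end of a slow step, just before the jump, $\|\hat J\|\ge j_k/6$.

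Apply the last assertion of Theorem 1 from any intermediate time. It shows that $\|\hat J\|\ge j_k/24$ throughout a slow step. By (14), each slow step adds at least $c_0^2/2304$ to the integral. There are thus $u\le C(S+1)$ slow steps.

If step $m<N$ is unshortened, then
$$
\frac{c_0}{2\sqrt T}\le j_m\le5^{2u-m}j_0 ,
$$
so $m\le C(S+\ell)$. This constant does not depend on $C'$. For large $C'$, the run therefore ends within $N$ steps. ∎

If the exact flow converges to a diagonal matrix with distinct entries, then (2) shows that $J$ eventually decays exponentially. In that case $S(\infty)<\infty$. For fixed $H_0$ and $\varepsilon$, the total cost is then $O(\log T\,(\log\log T)^3)$ matrix products.

## VI. Escape from Unstable Fixed Points

### A. Introduction

Near an unstable fixed point, $S(T)$ can grow linearly for a long time. We now remove $S$ from the step count by spending a small part of the defect on deliberate rotations.

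Comparing a stalled trajectory with a perturbed copy is an idea from the analysis of perturbed gradient descent [15]. That analysis depends on Lipschitz constants of the gradient and Hessian, which here grow with the stiffness. We use instead a logarithmic convexity argument of Agmon–Nirenberg type [16]. At an exact non-diagonal fixed point, a plane rotation is known to provide an unstable direction [11]. We need such a direction whenever progress is slow.

### B. Integrator Epoch

Choose a small absolute constant $\kappa$, followed by large absolute constants $C_1$ and then $C_2$. For $0<\varepsilon<1/4$, set
$$
L=\lceil C_1\log(n\ell/\varepsilon)\rceil,\qquad p=\lceil C_2L\rceil,\qquad \sigma=e^{-L},
$$
$$
t_*=4nL,\qquad \gamma=\frac{\kappa^2}{n^2t_*},\qquad w=\frac1{24n}.
$$
The choice of $C_1$ makes $\sigma/\gamma$ as small as we wish.

The computation proceeds in epochs. At the start of each, stop if $J=0$. Otherwise rescale so that $|J|=1$, and use steps of length $h=c_0^2/4$.

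1. If less than $t_*$ of rescaled time remains, integrate to the end and stop.
2. Otherwise integrate for time $t_*$. Accept the result if $|J|^2\le1-\gamma$.
3. If this test fails, return to the start of the epoch and conjugate by $e^{\sigma\Gamma}$. Integrate for time $t_*$ and accept.

To define $\Gamma$, let $J^w$ be the starting $J$ with all entries having $|\Delta_{ab}|>w$ deleted. Let row $c$ of $J^w$ have the largest squared norm $\mu$, and let $\Pi_c$ project onto axis $c$. Set
$$
\Gamma=[\Pi_c,J^w]/\sqrt{2\mu}.
$$
We show below that $\mu>0$ whenever this is needed. The matrix $\Gamma$ is anti-Hermitian, with $|\Gamma|=1$ and $|[D,\Gamma]|\le w$. It has rank two, so $e^{\sigma\Gamma}$ is an explicit plane rotation.

### C. The Relative Energy

In the notation of section V A, define
$$
F=\tfrac12\left(|J|^2-|\tilde J|^2\right)-\langle\eta,A\rangle .
$$
From $\eta=[H,J]$ and (11), we have $\langle\eta,A\rangle=-\operatorname{Re}\operatorname{tr}JXQ$. Therefore
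$$
F=-\tfrac12|X_o|^2+\operatorname{Re}\operatorname{tr}JXA . \tag{15}
$$

**Lemma 4.** *Suppose $|J|,|\tilde J|\le2$ and $|A|\le1/4$. Then*
$$
|X|^2\le C|A|^2-4F. \tag{16}
$$
*If also $F\ge0$, then*
$$
|\langle\xi,A\rangle-2F|\le C|A|^3, \tag{17}
$$
$$
\dot F\ge|\xi|^2-C|\eta|\left(|\xi||A|+|A|^2\right). \tag{18}
$$

*Proof.* Equation (11) gives $|X_d|\le C|A|$. By (15), $|X|^2\le C|A|^2-2F+4|X||A|$, which implies (16). If $F\ge0$, it follows that $|X|\le C|A|$.

Insert $R=[J,A]+X_oA$ into (12), and use $A^\dagger=-A-A^\dagger A$. This gives
$$
\langle\xi,A\rangle=2F+\operatorname{Re}\operatorname{tr}JXA^\dagger A-\operatorname{Re}\operatorname{tr}XX_oA,
$$
which proves (17).

For (18), note that $\dot A=\xi Q+[\eta,A]$ and $\langle\eta,[\eta,A]\rangle=0$. With (2), we find
$$
\dot F=|\xi|^2+\langle\eta,\xi\rangle-\langle\eta,\xi A\rangle-\langle\dot\eta,A\rangle .
$$
The Jacobi identity gives $\dot\eta=[B,H]$, where $B=\dot D+[D,\eta]$. By (11),
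$$
\langle\dot\eta,A\rangle=\operatorname{tr}BX+\operatorname{Re}\operatorname{tr}BXA .
$$
Expanding $\xi=[X_d,H]+[D,X]+[X_d,X]$ gives
$$
\langle\eta,\xi\rangle=\operatorname{tr}BX+\langle\eta,[X_d,X]\rangle .
$$
The terms $\operatorname{tr}BX$ cancel, leaving
$$
\dot F=|\xi|^2+\left\langle\eta,\ [X_d,X]-\xi A-[D,XA]\right\rangle-\operatorname{Re}\operatorname{tr}\dot DXA .
$$
It remains to eliminate $D$. We have $[D,XA]=[D,X]A+X[D,A]$, and
$$
\dot D=[\eta,J]_d,\qquad [D,X]=\xi-[X_d,\tilde J],\qquad [D,A]=-XQ-[J,A].
$$
Together with $|X|\le C|A|$, these identities prove (18). ∎

### D. Progress During an Epoch

**Lemma 5.** *Every complete epoch ends with $|J|^2\le1-\gamma$, in its rescaled units.*

*Proof.* By Theorem 1, each numerical jump changes $H$ and $U$ by at most $\beta=C\sqrt n\,2^{-p}$ in Frobenius norm. The choice of $C_2$ ensures that $\beta t_*/h\le\sigma^3$. The extra rotation changes $H$ by at most $\sigma|[\Gamma,H]|\le3\sigma$. By (2), both runs therefore keep $|J|\le2$, and all steps satisfy (4).

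For a run that ends with $|J|^2>1-\gamma$, equation (2) gives $2\int|\eta|^2\le\gamma+C\sigma$. Hence
$$
\int_0^{t_*}|\eta|^2d\tau\le\gamma,\qquad \int_0^{t_*}|\eta|\,d\tau\le\sqrt{\gamma t_*}=\frac\kappa n . \tag{19}
$$
Assume that the first run fails, since otherwise there is nothing to prove.

*Most of the off-diagonal weight is resonant.* By (19), some $s\in[0,h)$ has $|\eta(s)|^2\le\gamma/h$. Apply (16) with $H(s)$ in the role of $H$ and $H(0)$ in the role of $\tilde H$. Here $|A|\le\sqrt{h\gamma}$ and $F\ge-2\gamma$, so
$$
|H(s)-H(0)|\le C\sqrt\gamma\le C\kappa/n .
$$
For small $\kappa$, pairs with $|\Delta_{ab}(0)|>w$ thus have $|\Delta_{ab}(s)|>w/2$. Their entries have total Frobenius norm at most $2|\eta(s)|/w\le C\kappa$ at time $s$, and hence at most $C\kappa$ at time $0$. Therefore $|J^w|^2\ge1/2$ and $\mu\ge1/(2n)$.

*The rotation points in an unstable direction.* Now let $H$ and $\tilde H$ be the first and second runs, so that $Q(0)=e^{\sigma\Gamma}$. Define $\nu=2F/|A|^2$.

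At time zero, put $Y=[\Gamma,H]=[\Gamma,J]-[D,\Gamma]$. Then $|Y|\le3$ and $Y_{cc}=\sqrt{2\mu}$. With absolute error constants in Frobenius norm, $A=\sigma\Gamma+O(\sigma^2)$ and
$$
X=\int_0^\sigma e^{u\Gamma}Ye^{-u\Gamma}du=\sigma Y+O(\sigma^2).
$$
Since $2\operatorname{Re}\operatorname{tr}JY\Gamma=\langle Y,[\Gamma,J]\rangle$, equation (15) yields
$$
\nu(0)=|Y_d|^2+\langle Y,[D,\Gamma]\rangle+O(\sigma)\ge\frac1n-3w-C\sigma\ge\frac3{4n}.
$$

*The instability persists.* Suppose that the second run also fails. Then (19) holds for both runs, so throughout the epoch
$$
|A|\le\sigma+2\sigma^3+2\kappa/n\le3\kappa/n. \tag{20}
$$
Consider the maximal initial interval on which $\nu\ge1/(2n)$ and $|A|\ge\sigma/2$. Lemma 4 applies there, and (16) gives $\nu\le C$.

Between jumps, (12), (17), and (20) imply, for small $\kappa$,
$$
\tfrac12\nu|A|\le\frac{d|A|}{d\tau}\le|\eta|+|\tilde\eta| . \tag{21}
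$$
Put $\zeta=\xi-\nu A$. Then
$$
|\xi|^2-\nu\langle\xi,A\rangle=|\zeta|^2+\nu\left(\langle\xi,A\rangle-2F\right).
$$
Using (17) and (18), we get
$$
\tfrac12|A|^2\dot\nu=\dot F-\nu\langle\xi,A\rangle\ge|\zeta|^2-C\nu|A|^3-C|\eta|\left(|\zeta||A|+|A|^2\right).
$$
Completing the square in $|\zeta|$ and applying (21) gives
$$
\dot\nu\ge-C\left(|\eta|+|\tilde\eta|+|\eta|^2\right).
$$
By (19), the total decrease of $\nu$ between jumps is at most $C\kappa/n$.

At a jump, $A$, $X$, and $J$ change by at most $2\beta$. By (15) and $|X|\le C|A|$, both $\nu$ and $\log|A|$ change by at most $C\beta/\sigma$. These changes total at most $C\sigma^2$.

For small $\kappa$ and large $C_1$, we conclude that
$$
\nu(\tau)\ge\frac2{3n},\qquad |A(\tau)|\ge\tfrac34\,\sigma\,e^{\tau/(4n)},
$$
including immediately after each jump. Both bounds are strictly stronger than those defining the interval, so the interval covers the whole epoch. At $\tau=t_*=4nL$, we get $|A|\ge3/4$, which contradicts (20). ∎

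### E. Results

**Theorem 3.** *Let $H_0$ be any $n\times n$ Hermitian matrix, $T>0$, and $0<\varepsilon<1/4$. The deterministic algorithm of section VI B computes a pseudo-trajectory on $[0,T]$ with defect at most $\varepsilon$. It takes at most $Cn^4L^2\ell$ steps, including discarded ones, and at most $Cn^4L^5\ell$ matrix products, where $L=O(\log(n\ell/\varepsilon))$. Along this pseudo-trajectory,*
$$
|\hat J(\tau)|^2\le\frac{Cn^4L^2}{\tau},\qquad 0<\tau\le T. \tag{22}
$$

*Proof.* Let $E_k$ be $|J|^2$ at the start of epoch $k$, in the original units. A complete epoch lasts $t_*/E_k$ and gives $E_{k+1}\le(1-\gamma)E_k$ by Lemma 5.

It can be complete only if $E_k\ge t_*/T$. Since $E_0\le n\|J_0\|^2$ and $t_*\ge n$, there are at most $2+\ell/\gamma\le Cn^3L\ell$ epochs.

Each epoch uses at most $2t_*/h\le CnL$ steps, and each step uses $O(L^3)$ products. Each epoch contributes at most $2\sigma$ to the defect. The total defect is at most $Cn^3L\ell e^{-L}$, which is below $\varepsilon$ for large $C_1$.

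During epoch $m$, we have $|\hat J|^2\le4E_m$ and
$$
\tau\le\sum_{k\le m}\frac{t_*}{E_k}\le\frac{t_*}{\gamma E_m}.
$$
This proves (22). ∎

Theorem 3 bounds the defect, which is a form of backward error. By Lemma 3, the output is also within $\varepsilon e^{11S(T)}$ of the exact $U$ whenever this quantity is below $1/4$. Otherwise the two may differ. In particular, the algorithm leaves an exact unstable fixed point, where the true flow would remain.

## VII. Conclusion

### A. The Renormalization Group Interpretation

In the renormalization group picture, the couplings that survive to flow-time $\tau$ belong to the energy scale $\tau^{-1/2}$. Savitz and Refael pointed out that long delays near unstable fixed points make this picture inexact [9]. Equation (22) shows that rotations of total size $\varepsilon$ restore it for every Hamiltonian. The price is a factor polynomial in $n$ and only logarithmic in $\ell/\varepsilon$.

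### B. Summary

We have extended stabilized unitary integration of the Wegner flow from third order to every order, with proved error bounds that are independent of stiffness. The exact flow is followed in $O(S+\ell)$ steps. A pseudo-trajectory of any prescribed defect is obtained, for every input, in a number of steps nearly logarithmic in the flow-time.

These are asymptotic guarantees. The constant $c_0$ comes from crude estimates, and we make no claim about running times at moderate stiffness. Rounding errors and truncations of many-body operators lie outside the analysis.

### C. Future Directions

The proof of Lemma 2 uses only size bounds on the prediction. The filter can therefore be attached to cheaper stiff solvers, and it would be useful to test such combinations with empirical step size control.

Two theoretical questions remain. We do not know the best power of $n$ in Theorem 3. Nor do we know whether a single random perturbation of $H_0$ makes $S(T)$ at most a polynomial in $n$ and $\ell$. If it does, Theorem 2 would give a comparable cost for the exact trajectory of a disordered Hamiltonian.
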